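# Adams eigenspectra in topological Hochschild homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasman constructed a Hodge filtration on THH of a commutative ring spectrum and stated that the Adams operation $\psi^r$ acts on its $n$-th layer as $r^n$. We show that this fails for every $n\ge2$ and every $r\ne0,1$. We determine all relations among the Adams operations on the layers and on the truncations of his filtration. We then construct a filtration whose layers are common eigenspectra. It is functorial and $E_\infty$-multiplicative, recovers the Hodge decomposition rationally, and converges with no connectivity hypothesis. It exists whenever 2 is invertible, and for all $H\mathbb Z$-algebras.

## 1. Introduction

All ring spectra are $E_\infty$. For a map $E\to R$, write $\mathrm{THH}=\mathrm{THH}(R/E)=R\otimes_E S^1$. The multiplicative monoid $M=(\mathbb Z,\cdot)$ acts on the pointed circle by $z\mapsto z^r$. The induced maps $\psi^r$ on THH are the Adams operations.

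### Previous results

For ordinary $\mathbb Q$-algebras, Hochschild homology splits into eigenspaces of the Adams operations (Gerstenhaber–Schack [GS], Loday [Lo]). Pirashvili [Pi] derived this from functor homology. For ordinary quasisyntomic rings, Adams operations act by the expected characters on the layers of the $p$-complete motivic filtration [BMS, §9.4].

For ring spectra, Glasman [Gl] defined a decreasing filtration $F^\bullet\mathrm{THH}$. Related earlier constructions are due to Minasian [Mi] and Kuhn [Ku]. Glasman's main results are:

* the filtration is functorial and admits pairings $F^a\otimes F^b\to F^{a+b}$;
* it converges for connective rings;
* $\psi^r\simeq r^n$ on $\mathrm{gr}_F^n$ [Gl, Proposition 6.4].

Antieau [An, Proposition 4.1] recently constructed an $E_\infty$-multiplicative HKR filtration with layers $\mathrm{Sym}^n_R(\Sigma L_{R/E})$. It is complete when $E$ and $R$ are connective.

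The third of Glasman's statements is incorrect in general. Its proof uses that an endomorphism of a sphere with $\Sigma_n$-action is determined by its effect on homology [Gl, Corollary 6.3]. But the Burnside ring of $\Sigma_n$ supplies further endomorphisms. To my knowledge, no multiplicative filtration with eigenspectrum layers was previously available for general ring spectra, even at odd primes.

### New results

**Theorem A (a filtration by eigenspectra).** Let $A$ be $\mathbb S[1/2]$ or $H\mathbb Z$. For every diagram $E\to R\leftarrow A$ there is a functorial filtration by $R$-modules
$$R=W_0\to W_1\to W_2\to\cdots\to\mathrm{THH}(R/E)$$
with the following properties.

1. $W_\bullet$ is a filtered $E_\infty$-$R$-algebra with a coherent action of $M$.
2. The map $\operatorname{colim}W_n\to\mathrm{THH}$ is an $M$-equivariant equivalence of $E_\infty$-$R$-algebras. No connectivity is assumed.
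3. For all $n\ge0$ and $r\in\mathbb Z$, there is a natural homotopy $\psi^r\simeq r^n$ on $W_n/W_{n-1}$.
4. The composite $W_n\to\mathrm{THH}\to\mathrm{THH}/F^{n+1}$ is a rational equivalence.

A filtration satisfying (1)–(3) also exists on $R\otimes_E\Sigma Y$ for every pointed space $Y$, in particular on higher THH.

The other two theorems describe Glasman's filtration exactly. Let $\Psi=\mathbb Z[M]$ be the monoid ring, with basis $\{\psi^r\}_{r\in\mathbb Z}$. For $k\ge 0$ define ring maps
$$\chi_k:\Psi\to\mathbb Z,\qquad \chi_k(\psi^r)=r^k\qquad(0^0=1).$$
For $\theta\in\Psi$, let $\beta_n(\theta)$ be the element of the Burnside ring of $\Sigma_n$ whose number of $H$-fixed points is $\chi_{o(H)}(\theta)$. Here $o(H)$ is the number of orbits of $H\le\Sigma_n$ on $\{1,\dots,n\}$. Its existence is recalled in §3.

For a set $\Pi$ of primes put
$$S_\Pi(n)=\{n\}\cup\{k:\ n=p^{a_1}+\dots+p^{a_k}\text{ for some }p\in\Pi\text{ and }a_i\ge0\}.$$

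**Theorem B (all relations on a layer).** Let $n\ge1$ and $\theta\in\Psi$.

1. $\theta$ is null on $\mathrm{gr}^n_F\mathrm{THH}(R/E)$ for all $E$-algebras $R$ if and only if $\beta_n(\theta)$ vanishes in $E^0(B\Sigma_n)$.
2. Let $E\ne0$, and let $\Pi$ be the set of primes not invertible in $\pi_0E$. Assume $(KU\otimes E)/p\neq0$ for all $p\in\Pi$. Then the condition in (1) holds if and only if
$$\chi_k(\theta)=0\quad\text{for all }k\in S_\Pi(n).$$
If it fails, then $\theta$ is already nonzero for the free $E$-algebra on a class of degree 1.
3. If $R$ is an $H\mathbb Z$-algebra, or if $n!$ is invertible in $\pi_0R$, then $\psi^r\simeq r^n$ on $\mathrm{gr}_F^n$.

Part (2) applies to $E=\mathbb S,MU,ko,ku,KU$ and to their localizations at sets of primes. For these bases and $|r|\ge2$, the minimal polynomial of $\psi^r$ on the $n$-th layer, over all $R$, is exactly
$$\prod_{k\in S_\Pi(n)}(x-r^k).$$
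Over $\mathbb S$ we have $n-1\in S_\Pi(n)$ for $n\ge 2$. So $\psi^r\not\simeq r^n$ for all $n\ge2$ and $r\ne0,1$, on a single connective ring. The failure persists after inverting 2, because $1\in S_{\{p\}}(p)$. Thus Theorem A requires a different filtration.

**Theorem C (all relations on a truncation).** If $\chi_0(\theta)=\dots=\chi_n(\theta)=0$, then $\theta$ is naturally null on $\mathrm{THH}(R/E)/F^{n+1}$ for all $E\to R$. Conversely, if $\theta$ is null on $\mathrm{THH}(R/\mathbb S)/F^{n+1}$ for all $R$, then these $n+1$ integers vanish.

In particular $\prod_{k=0}^n(\psi^r-r^k)\simeq0$ on $\mathrm{THH}/F^{n+1}$, although the individual layers are not eigenspectra.

**Scope.** Theorems B and C hold at all primes. I do not know whether Theorem A holds with $A=\mathbb S$. The homotopies in A(3) are natural in $R$, but I do not claim that they are coherent in $r$. The layers of $W$ are identified with those of $F$ only rationally.

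**Sources of the methods.** The functor model is that of [Pi, Ku, Gl]. Proposition 4.2 is a spherical analogue of part of Klamt's computation of formal operations on Hochschild chains [Kl]. Integer-valued polynomials arise from the bar construction on cochains of the circle in work of Toën [To] and, over the sphere, of Hedenlund–Moulinos [HM]. We use their multiplicative coproduct, together with a monadic completion in the style of Bousfield–Kan [BK].

## 2. The universal model

We work with $\infty$-categories. We write $\operatorname{map}$ for mapping spectra and $[X,Y]=\pi_0\operatorname{map}(X,Y)$.

Let $\Gamma$ be the category of pointed sets $[m]=\{0,\dots,m\}$, and let $\Gamma_{\le n}$ be the full subcategory with $m\le n$. Put
$$\mathcal P=\mathrm{Fun}(\Gamma^{op},\mathrm{Sp}),\qquad h_m=\Sigma^\infty_+\Gamma(-,[m]).$$
Give $\mathcal P$ the Day convolution for the wedge sum, so that $h_a\otimes h_b=h_{a+b}$. A symmetric monoidal functor from $\Gamma$ to a stable presentably symmetric monoidal category extends uniquely to a colimit-preserving symmetric monoidal functor on $\mathcal P$ [HA, §4.8]. Extending $[m]\mapsto R^{\otimes_E(m+1)}$ gives
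$$\Phi:\mathcal P\to\mathrm{Mod}_R .$$

For a pointed space $Y$, let $C_Y([m])=\Sigma^\infty_+Y^m$. The functor $Y\mapsto C_Y$ is the extension of $[m]\mapsto h_m$ by sifted colimits, and it is symmetric monoidal for the wedge sum. Hence $C_Y$ is naturally a commutative algebra, and $\Phi(C_Y)=R\otimes_EY$. Put $C=C_{S^1}$. It is a commutative algebra with $M$-action, and $\Phi(C)=\mathrm{THH}$.

**Cross-effects.** Let $\bar h_m=(h_1/h_0)^{\otimes m}$. Its value on $[l]$ is $\Sigma^\infty_+$ of the set of pointed surjections $[l]\to[m]$. Put
$$\mathrm{cr}_mX=\operatorname{map}(\bar h_m,X).$$
This spectrum with $\Sigma_m$-action is the total fibre of the cube $V\mapsto X(V_+)$, for $V\subseteq\{1,\dots,m\}$.

The commuting idempotents of $[m]$ that send one element to the basepoint split $X([m])$ as $\bigoplus_V\mathrm{cr}_{|V|}X$. So the cross-effects preserve colimits and jointly detect equivalences. Naturally in $Y$, we have $\mathrm{cr}_mC_Y=\Sigma^\infty Y^{\wedge m}$. In particular
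$$\mathrm{cr}_mC=S^{\rho_m},$$
where $\rho_m$ is the real permutation representation of $\Sigma_m$.

**Glasman's filtration.** Let $X^{\le n}$ be the right Kan extension of $X|_{\Gamma_{\le n}^{op}}$. Taking images is left adjoint to the inclusion of the pointed subsets of $[m]$ into $(\Gamma_{\le n})_{/[m]}$. By cofinality,
$$X^{\le n}([m])=\lim_{V\subseteq\{1,\dots,m\},\ |V|\le n}X(V_+).\tag{2.1}$$
This is a finite limit, so $X\mapsto X^{\le n}$ preserves colimits. The formula also shows that $\mathrm{cr}_mX^{\le n}$ is $\mathrm{cr}_mX$ for $m\le n$ and is $0$ for $m>n$. Thus the only possibly nonzero cross-effect of
$$X^{(n)}=\operatorname{fib}(X^{\le n}\to X^{\le n-1})$$
is $\mathrm{cr}_nX$. By definition,
$$\mathrm{THH}/F^{n+1}=\Phi(C^{\le n}),\qquad \mathrm{gr}^n_F=\Phi(C^{(n)}).$$

This is the pointed definition in [Gl, §4], with coefficients in $R$. It agrees with the unpointed one. Indeed, let $j:\mathrm{Fin}\to\Gamma$ add a basepoint. The unpointed presheaf is $j^*C$, and $j^*$ commutes with truncation because (2.1) holds in both settings. Moreover $j^*h_m$ is represented by the underlying set of $[m]$. So the coend of $j^*X$ against $S\mapsto R^{\otimes_E S}$ is $\Phi(X)$.

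**Lemma 2.1.**

(a) There is an $R$-module $N_n$ with $\Sigma_n$-action, natural in $R$, such that naturally in $X$
$$\Phi(X^{(n)})\simeq(\mathrm{cr}_nX\otimes N_n)_{h\Sigma_n}.$$

(b) If $R=E\otimes\mathrm{Sym}(V)$ is free on a spectrum $V$, then naturally in $X$
$$\Phi(X)\simeq R\otimes\bigoplus_{k\ge0}(\mathrm{cr}_kX\otimes V^{\otimes k})_{h\Sigma_k}.$$

*Proof.* (a) Since $\mathrm{cr}_n\bar h_n=\Sigma^\infty_+\Sigma_n$, the evaluation map $(\mathrm{cr}_nX\otimes\bar h_n)_{h\Sigma_n}\to X$ is an equivalence on $\mathrm{cr}_n$. It is therefore an equivalence after applying $(-)^{(n)}$. Both $(-)^{(n)}$ and $\Phi$ preserve colimits, so we may take $N_n=\Phi(\bar h_n^{(n)})$.

(b) The natural splitting $\Sigma^\infty_+[m]\simeq\mathbb S\oplus\Sigma^\infty[m]$ gives
$$\Phi(h_m)\simeq R\otimes\mathrm{Sym}(V\otimes\Sigma^\infty[m])\simeq R\otimes\bigoplus_k(\Sigma^\infty[m]^{\wedge k}\otimes V^{\otimes k})_{h\Sigma_k}.$$
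Here $\Sigma^\infty[m]^{\wedge k}=\mathrm{cr}_kh_m$. So the two sides agree naturally on representables, and both preserve colimits. ∎

## 3. Proof of Theorem B

Write $G=\Sigma_n$ and $\rho=\rho_n$. We use three known results.

* (Segal, tom Dieck [tD].) The stable equivariant self-maps of a representation sphere form the Burnside ring of $G$. The number of $H$-fixed points of the class of a map is its degree on $H$-fixed points. These numbers determine the class.
* (Atiyah [At].) For a cyclic $p$-group $Z$, the characters of $Z$ give a $p$-adic equivalence $KU\otimes BZ_+\to\prod_{Z^\vee}KU$. Hence $K^0(BZ)=\pi_0K\otimes\mathrm{Rep}(Z)$ for every $p$-complete $KU$-algebra $K$.
* (Mathew–Naumann–Noel [MNN].) A rationally trivial $E_\infty$-ring is $K(1)$-acyclic at every prime.

The operation $\psi^r$ acts on $\mathrm{cr}_nC=S^\rho$ by the $n$-th smash power of $z\mapsto z^r$. This map is strictly $G$-equivariant, and its degree on $(S^\rho)^H=S^{o(H)}$ is $r^{o(H)}$. So $\beta=\beta_n(\theta)$ exists, and $\theta$ acts on $S^\rho\in\mathrm{Fun}(BG,\mathrm{Sp})$ as multiplication by the image of $\beta$ in $\mathbb S^0(BG)$.

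**Step 1: if $\beta=0$ in $R^0(BG)$, then $\theta$ is null on $\mathrm{gr}^n_F$.** By Lemma 2.1(a), the layer is $(S^\rho\otimes N_n)_{hG}$. The object $S^\rho\otimes N_n$ lies in $\mathrm{Fun}(BG,\mathrm{Mod}_R)$. So $\beta$ acts on it through the endomorphism ring of the unit of that category, which is $R^0(BG)$.

**Step 2: detection.** Let $R$ be the free $E$-algebra on a class of degree $j-1$, where $j\in\{0,2\}$. By Lemma 2.1(b), the layer is $R\otimes BG^{j\rho}$, where $BG^{j\rho}=(S^{j\rho})_{hG}$ is the Thom spectrum. Suppose that $E\to K$ is a ring map and that $u\in K^{jn}(BG^{j\rho})$ is a Thom class. Using the augmentation $R\to E$, form the composite
$$BG^{j\rho}\to R\otimes BG^{j\rho}\xrightarrow{\ \theta\ }R\otimes BG^{j\rho}\to K\otimes BG^{j\rho}\xrightarrow{\ u\ }\Sigma^{jn}K.$$
It represents $\beta u$. So if $\theta$ is null, even just as a map of spectra, then $\beta=0$ in $K^0(BG)$ by the Thom isomorphism.

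Taking $j=0$ and $K=E$, and using Step 1, proves (1).

**Step 3: sufficiency in (2).** Suppose that $\chi_k(\theta)=0$ for all $k\in S_\Pi(n)$. Let $P$ range over the trivial subgroup and the Sylow $p$-subgroups of $G$ for $p\in\Pi$. The orbits of a $p$-group have $p$-power size. So $o(H)\in S_\Pi(n)$ for every $H\le P$, and therefore $\mathrm{res}_P\beta=0$. By Frobenius reciprocity, $[G/P]\cdot\beta=0$.

The greatest common divisor $d$ of the indices $[G:P]$ is divisible by no prime in $\Pi$. Hence it is a unit in $\pi_0E$. Choose an integral combination $w$ of the $[G/P]$ with cardinality $d$. As an endomorphism of the unit of $\mathrm{Fun}(BG,\mathrm{Mod}_E)$, the element $w$ is an underlying equivalence. So it is a unit of $E^0(BG)$. Since $w\beta=0$, we get $\beta=0$ in $E^0(BG)$.

**Step 4: necessity in (2).** Suppose that $\theta$ is null for the free algebra on a class of degree 1. Since $2\rho$ is a complex representation, Step 2 gives $\beta=0$ in $K^0(BG)$ for every complex orientable $E$-algebra $K$.

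If $\Pi$ is empty, then $E$ is a nonzero rational ring. Take $K=E$ and restrict to the trivial subgroup to get $\chi_n(\theta)=0$.

Otherwise let $p\in\Pi$ and put $K=(KU\otimes E)^\wedge_p$. This is a nonzero $K(1)$-local $E_\infty$-ring, so $\mathbb Z\to\pi_0K$ is injective by [MNN]. Given $n=p^{a_1}+\dots+p^{a_k}$, choose $g\in G$ with these cycle lengths and let $Z=\langle g\rangle$. By Atiyah's theorem, $\mathrm{Rep}(Z)\to K^0(BZ)$ is injective.

The image of a virtual $Z$-set in $KU^0(BZ)$ is the class of its permutation representation. So the permutation representation of $\mathrm{res}_Z\beta$ is zero. Its character at $g$ is the number of $Z$-fixed points of $\beta$, which is $\chi_k(\theta)$. Hence $\chi_k(\theta)=0$. The case $k=n$ is included, by taking $g=1$. This proves (2).

**Step 5: proof of (3).** Let $\theta=\psi^r-r^n$, so that $\beta$ has cardinality zero. Then $\beta$ vanishes in $H^0(BG;\mathbb Z)$, and hence in $R^0(BG)$ for every $H\mathbb Z$-algebra $R$. Also $[G/1]\cdot\beta=0$. If $n!$ is invertible in $\pi_0R$, then $[G/1]$ is a unit of $R^0(BG)$, so again $\beta$ vanishes there. In both cases apply Step 1. ∎

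**Example.** The failure is visible on homotopy groups. Let $E=\mathbb S$ and $R=\mathrm{Sym}(\mathbb S)$. Then $\mathrm{gr}^2_F$ has the $M$-equivariant retract $(S^{\rho_2})_{h\Sigma_2}=\Sigma\Sigma^\infty\mathbb{RP}^\infty$, whose $\pi_4$ is $\mathbb Z/8$. We have $\beta_2(\psi^2)=2+[\Sigma_2/1]$, and the second term acts through $\pi_4(\Sigma^2\mathbb S)=\mathbb Z/2$. So $\psi^2$ acts on this $\mathbb Z/8$ by $2$ or $6$, and not by $4$.

## 4. Skeleta and the proof of Theorem C

Let $\mathcal P_{\le n}\subset\mathcal P$ be the localizing subcategory generated by $h_0,\dots,h_n$. The coreflection $\mathrm{sk}_n$ onto it is restriction to $\Gamma_{\le n}^{op}$ followed by left Kan extension. Put
$$B_n=\mathrm{sk}_nC,\qquad B_{-1}=0,\qquad Q_n=B_n/B_{n-1}.$$
By filtered objects we now mean functors on $(\mathbb N,\le)$, with Day convolution for addition.

**Lemma 4.1.** $B_\bullet$ is a filtered commutative algebra with $M$-action, with colimit $C$. Moreover $B_0=h_0$ and $Q_n\simeq\Sigma^n\bar h_n$.

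*Proof.* Consider the filtered objects $X_\bullet$ with $X_n\in\mathcal P_{\le n}$ for all $n$. They form a full symmetric monoidal subcategory, because $\mathcal P_{\le a}\otimes\mathcal P_{\le b}\subseteq\mathcal P_{\le a+b}$. The inclusion has right adjoint $X_\bullet\mapsto(\mathrm{sk}_nX_n)_n$, which is therefore lax symmetric monoidal. Applying it to the constant filtered algebra $C$ gives the algebra $B_\bullet$, its $M$-action, and its map to $C$.

The standard simplicial circle has $[n]$ as its set of $n$-simplices. So $C$ is the realization of a simplicial object with terms $h_n$. The $n$ degeneracies into $[n]$ are injections, each missing a different non-base element. Hence the skeletal filtration $B'_\bullet$ of this realization has quotients $\Sigma^n\bar h_n$. Now $B'_n$ lies in $\mathcal P_{\le n}$, and $C/B'_n$ vanishes on $\Gamma_{\le n}$. Therefore $B'_n\simeq B_n$, compatibly in $n$. ∎

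Put
$$\Lambda_n=\Psi\Big/\bigcap_{k\le n}\ker\chi_k,\qquad \gamma_k=\sum_{i=0}^k(-1)^{k-i}\binom ki\psi^i .$$
Identify $\Psi$ additively with $\mathbb Z[t^{\pm1}]$ by $\psi^r\mapsto t^r$. Then $\chi_k=(t\,d/dt)^k|_{t=1}$, the intersection of kernels is $(t-1)^{n+1}\mathbb Z[t^{\pm1}]$, and $\gamma_k=(t-1)^k$. So $\gamma_0,\dots,\gamma_n$ is a basis of $\Lambda_n$, and
$$\psi^r=\sum_{k\le n}\binom rk\gamma_k\ \text{ in }\Lambda_n,\qquad\chi_n(\gamma_n)=n!.\tag{4.1}$$

By the Kan extension adjunctions, both $\operatorname{map}(B_n,C)$ and $\operatorname{map}(C^{\le n},C^{\le n})$ are the endomorphism spectrum of $C|_{\Gamma_{\le n}^{op}}$. Let $D_n$ be its $\pi_0$, a ring under composition.

**Proposition 4.2.** The spectrum $\operatorname{map}(B_n,C)$ is a sum of $n+1$ copies of $\mathbb S$. The Adams operations induce a ring isomorphism $\Lambda_n\cong D_n$.

*Proof.* We have $\operatorname{map}(Q_n,C)=\Sigma^{-n}\mathrm{cr}_nC\simeq\mathbb S$. This gives fibre sequences
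$$\mathbb S\to\operatorname{map}(B_n,C)\to\operatorname{map}(B_{n-1},C).$$
They split inductively, because $\pi_{-1}\mathbb S=0$. This proves the first claim and gives exact sequences $0\to\mathbb Z\to D_n\to D_{n-1}\to0$.

Let $d=(d_0,\dots,d_n):D_n\to\mathbb Z^{n+1}$ record the degrees on the spheres $\mathrm{cr}_kC$. For $\theta\in\Psi$ we have $d_k(\theta)=\chi_k(\theta)$. So the image of $d$ has rank $n+1$. Since $D_n$ is free of that rank, $d$ is injective. Thus $\Psi\to D_n$ factors through an injection $\Lambda_n\to D_n$.

For surjectivity, let $g$ generate $\ker(D_n\to D_{n-1})$. As a map $B_n\to C$, it factors through $Q_n$. Apply $H_n(\mathrm{cr}_n(-);\mathbb Z)$, noting that $\mathrm{cr}_nB_n=\mathrm{cr}_nC$. This expresses $d_n(g)$ as a composite of $\Sigma_n$-maps
$$\mathbb Z_{\rm sgn}\to\mathbb Z[\Sigma_n]\to\mathbb Z_{\rm sgn}.$$
Every such composite is divisible by $n!$. But $\gamma_n$ lies in $\ker(D_n\to D_{n-1})$ and has $d_n(\gamma_n)=n!$. So $\gamma_n=\pm g$, and surjectivity follows by induction. ∎

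*Proof of Theorem C.* If $\chi_k(\theta)=0$ for $k\le n$, then $\theta$ is null on $C^{\le n}$ by Proposition 4.2. Apply $\Phi$.

For the converse take $E=\mathbb S$ and $R=\mathrm{Sym}(\Sigma\mathbb S)$. By Lemma 2.1(b), there is an $M$-equivariant equivalence
$$\mathrm{THH}/F^{n+1}\simeq\bigoplus_{k\le n}R\otimes(S^{2\rho_k})_{h\Sigma_k}.$$
The $k$-th summand has $\pi_{2k}=\mathbb Z$, and $\theta$ acts on this group by $\chi_k(\theta)$. ∎

## 5. Proof of Theorem A

The filtration $\Phi(B_\bullet)$ already satisfies (1) and (2). We obtain (3) and (4) by completing each $B_n$ with respect to a monad. A bound on cohomological dimension then gives both convergence and the eigenvalue property.

Put $A_0=\pi_0A$ and $\mathcal P_A=\mathrm{Fun}(\Gamma^{op},\mathrm{Mod}_A)$. In this section $h_m,C,B_n,Q_n$ denote the base changes of these objects to $A$. All maps and tensor products of spectra are $A$-linear. Since $R$ is an $A$-algebra, $\Phi$ extends to a colimit-preserving symmetric monoidal functor on $\mathcal P_A$.

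### 5.1. The construction

By the Künneth formula, $[m]\mapsto A^{(S^1)^m}=C([m])^\vee$ is a symmetric monoidal functor $\Gamma\to\mathrm{Mod}_A$. Extend it to a colimit-preserving, $A$-linear, symmetric monoidal functor
$$L:\mathcal P_A\to\mathrm{Mod}_A.$$
Each $C([m])$ is dualizable, so the right adjoint of $L$ is $U(Y)=C\otimes Y$. In particular $UA=C$. Let $T=UL$ be the associated monad, and define
$$\widehat X=\operatorname{Tot}\big(T^{\bullet+1}X\big),$$
with coaugmentation $\eta_X:X\to\widehat X$. The functor $X\mapsto\widehat X$ is exact.

**Lemma 5.1.**

(a) The maps $\eta_C$ and $\eta_{B_0}$ are equivalences.

(b) If $f:X'\to X$ is a map such that $\eta_X\circ f$ is null, then $\widehat f$ is null.

*Proof.* (a) The monadic resolution of an object of the form $UY$ is split, and $C=UA$. The object $B_0$ is a retract of $C$, because the point is a retract of $S^1$.

(b) Since $\widehat{\eta_X}\circ\widehat f$ is null, it suffices to show that $\widehat{\eta_X}$ has a left inverse. Consider the composite
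$$\operatorname{Tot}_iT^{i+1}X\xrightarrow{\ \widehat{\eta_X}\ }\operatorname{Tot}_iT^{i+1}\big(\operatorname{Tot}_jT^{j+1}X\big)\longrightarrow\operatorname{Tot}_i\operatorname{Tot}_jT^{i+1}T^{j+1}X .$$
The coaugmented object $X\to T^{\bullet+1}X$ becomes split after applying $L$, and hence after applying any $T^{i+1}$. So the composite is a totalization of equivalences. ∎

**Definition.** $W_n=\Phi(\widehat{B_n})$.

*Proof of A(1).* Applied levelwise, $L$ is a symmetric monoidal left adjoint on filtered objects, with right adjoint given levelwise by $U$. The adjunction therefore lifts to filtered commutative algebras. Limits of these algebras are computed levelwise on underlying objects. So completion is an endofunctor of the category of filtered commutative algebras, and $\eta$ is a map of algebras.

By Lemma 4.1 and functoriality, $\widehat{B_\bullet}$ is a filtered commutative algebra with $M$-action. It has an equivariant algebra map to the constant object $\widehat C\simeq C$. Now apply $\Phi$. Lemma 5.1(a) gives $W_0=\Phi(h_0)=R$. ∎

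### 5.2. The coalgebra

We have $L(h_1/h_0)=\Sigma^{-1}A$, so $LQ_n\simeq A$. Since $\pi_{-1}A=0$, it follows inductively that $LB_n\simeq LB_{n-1}\oplus A$. Hence $LC$ is a sum of copies of $A$. Put
$$I_n=\pi_0LB_n,\qquad I=\pi_0LC=\bigcup_nI_n .$$
The comonad $LU$ is $LC\otimes(-)$, so $\pi_*LUY=I\otimes_{A_0}\pi_*Y$. Thus $I$ is a coalgebra that is free over $A_0$, and every $\pi_tLX$ is an $I$-comodule.

**Lemma 5.2.** $I$ is the $A_0$-span of the polynomials $\binom xk\in\mathbb Q[x]$, with coproduct
$$(\Delta f)(x,y)=f(xy).$$
The subcomodule $I_n$ consists of the polynomials of degree at most $n$. The map $L\psi^r$ induces $f(x)\mapsto f(rx)$.

*Proof.* By adjunction, compactness of $B_n$, and Proposition 4.2,
$$\operatorname{Hom}_{A_0}(I_n,A_0)=[LB_n,A]=[B_n,C]=A_0\otimes\Lambda_n .$$
For $\phi:C\to C=UA$, let $\phi^\flat:LC\to A$ be its adjoint. For $f\in I$ and $r\in\mathbb Z$, define $f(r)=(\psi^r)^\flat(f)$. By (4.1), the basis of $I_n$ dual to $\gamma_0,\dots,\gamma_n$ gives the functions $\binom x0,\dots,\binom xn$. This identifies $I$ and $I_n$.

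The adjunction gives
$$(\phi\phi')^\flat=\phi^\flat\circ L\phi'=(\phi^\flat\otimes\phi'^\flat)\circ\Delta.$$
Apply this to $\psi^s\psi^r=\psi^{sr}$ to obtain the remaining assertions. ∎

Write $A_0(n)=I_n/I_{n-1}=\pi_0LQ_n$. It is the rank-one comodule associated with the grouplike element $x^n$. The map $L\psi^r$ acts on it by $r^n$.

For an $I$-comodule $N$, let $\mathrm{Ext}^s(m,N)$ denote the cohomology of the cobar complex
$$\operatorname{Hom}_{A_0}\big(A_0(m),\,I^{\otimes\bullet}\otimes N\big).$$
This complex is exact in $N$ and commutes with filtered colimits in $N$.

**Lemma 5.3.**

(a) If $N$ is a $\mathbb Q$-vector space, then $\mathrm{Ext}^s(m,N)=0$ for $s>0$. The group $\mathrm{Ext}^0(m,N)$ is the summand of $N$ on which the coaction is given by $x^m$.

(b) Let $A_0=\mathbb Z[1/2]$. Then $\mathrm{Ext}^s(m,N)=0$ for $s>2$ if $N$ is torsion, and for $s>3$ in general.

*Proof.* (a) The coalgebra $I\otimes\mathbb Q=\mathbb Q[x]$ has a basis of grouplike elements $x^k$. Its comodules are therefore $\mathbb N$-graded vector spaces.

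(b) First suppose that $pN=0$ for an odd prime $p$. The cobar complex then computes Ext in comodules over $I/p$. By Mahler's theorem, $I/p$ is the space of locally constant functions $\mathbb Z_p\to\mathbb F_p$, and its coproduct is induced by multiplication in $\mathbb Z_p$.

As a coalgebra, $I/p$ is the direct sum of the constants and the functions vanishing at $0$. The latter are the compactly supported locally constant functions on the monoid
$$\mathbb Z_p\smallsetminus\{0\}=\mu_{p-1}\times(1+p\mathbb Z_p)\times p^{\mathbb N}.$$
Since $p$ is odd, $1+p\mathbb Z_p\cong\mathbb Z_p$ is topologically generated by $1+p$. So the dual profinite algebra is
$$(I/p)^\vee\cong\mathbb F_p\times\prod_{i\in\mathbb Z/(p-1)}\mathbb F_p[[u,v]],\qquad u=[1+p]-1,\quad v=[p].$$

Comodules over $I/p$ are discrete modules over this algebra. For a factor $\mathbb F_p[[u,v]]$, these are the modules in which each element is killed by a power of $(u,v)$. Over a noetherian ring, such modules are closed under injective hulls. As $\mathbb F_p[[u,v]]$ has global dimension 2, every comodule has an injective resolution of length at most 2. This proves the claim when $pN=0$.

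A torsion comodule is a filtered union of finite extensions of comodules killed by odd primes. So the bound $s\le2$ holds for all torsion $N$. For general $N$, use (a), the torsion case, and the two exact sequences
$$0\to N_{\rm tors}\to N\to N/N_{\rm tors}\to0,$$
$$0\to N/N_{\rm tors}\to N\otimes\mathbb Q\to N\otimes\mathbb Q/\mathbb Z\to0. \qquad ∎$$

### 5.3. The spectral sequence

By adjunction, $\operatorname{map}(Q_m,T^{s+1}X)=\operatorname{map}(LQ_m,(LU)^sLX)$. As $s$ varies, the homotopy groups of these spectra form the cobar complex above. The Tot tower therefore gives a conditionally convergent spectral sequence, natural in $X$:
$$E_2^{s,t}=\mathrm{Ext}^s(m,\pi_tLX)\ \Longrightarrow\ \pi_{t-s}\operatorname{map}(Q_m,\widehat X).\tag{5.1}$$
Note that $\operatorname{map}(Q_m,-)=\Sigma^{-m}\mathrm{cr}_m$. These functors preserve colimits and jointly detect equivalences.

We use (5.1) only for $X=B_n$, $Q_n$ and $C$. For these objects $\pi_tLX=\pi_0LX\otimes_{A_0}\pi_tA$.

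* If $A=\mathbb S[1/2]$, then $E_2^{s,t}=0$ for $s>3$, by Lemma 5.3(b).
* If $A=H\mathbb Z$, then $E_2^{s,t}=0$ for $t\neq0$.

In both cases the spectral sequence degenerates at $E_4$, so it converges strongly [Bo, Theorem 7.1]. In each degree the filtration of the abutment is finite, with length bounded independently of $X$. We may therefore pass to the colimit over $n$ in (5.1), and we may tensor (5.1) with $\mathbb Q$.

*Proof of A(2).* We have $\operatorname{colim}\pi_tLB_n=\pi_tLC$. So the colimit of the spectral sequences for the $B_n$ maps isomorphically, from $E_2$ on, to the spectral sequence for $C$. Hence
$$\operatorname{colim}\widehat{B_n}\to\widehat C\simeq C$$
is an equivalence. The functor $\Phi$ preserves colimits for every $R$, so $\operatorname{colim}W_n\simeq\mathrm{THH}$. The map is equivariant and multiplicative by the proof of A(1). ∎

*Proof of A(3).* Take $m=n$ and $X=Q_n$ in (5.1). We claim that $E_2^{s,s}=0$ for all $s>0$. This is clear for $A=H\mathbb Z$. For $A=\mathbb S[1/2]$ we have $\pi_1A=\pi_2A=0$, which handles $s=1,2$. For $s\ge3$ the group $\pi_sA$ is torsion, so Lemma 5.3(b) applies.

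It follows that the edge map
$$[Q_n,\widehat{Q_n}]\longrightarrow[Q_n,ULQ_n]=[LQ_n,LQ_n]=A_0$$
is injective. Let $\delta=\psi^r-r^n:Q_n\to Q_n$. The edge map sends $\eta\circ\delta$ to $L\delta$, which is zero by Lemma 5.2. So $\eta\circ\delta$ is null, and Lemma 5.1(b) shows that $\widehat\delta$ is null.

By exactness of completion, $\widehat\delta$ is the endomorphism $\psi^r-r^n$ of $\widehat{Q_n}=\widehat{B_n}/\widehat{B_{n-1}}$. The null-homotopy is chosen once in $\mathcal P_A$. Applying $\Phi$ gives a null-homotopy on $W_n/W_{n-1}$ that is natural in $E\to R\leftarrow A$. ∎

*Proof of A(4).* Tensor (5.1) with $\mathbb Q$ and apply Lemma 5.3(a). Then $\pi_*\operatorname{map}(Q_m,\widehat{B_n})\otimes\mathbb Q$ is concentrated in degree 0, where it equals $\mathbb Qx^m\cap(I_n\otimes\mathbb Q)$.

For $m\le n$, this maps isomorphically to the corresponding group $\mathbb Qx^m$ for $\widehat C\simeq C$. For $m>n$ it is zero. So $\widehat{B_n}\to C\to C^{\le n}$ is a rational equivalence on every cross-effect, and hence is a rational equivalence. Apply $\Phi$, which commutes with rationalization. ∎

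Finally, let $Y$ be a pointed space. Replace $\Phi$ by the extension of the symmetric monoidal functor $[m]\mapsto R\otimes_E([m]\wedge Y)$. This extension sends $C$ to $R\otimes_E\Sigma Y$, with $M$ acting on the suspension coordinate. Properties (1)–(3) were established in $\mathcal P_A$, so they hold for the image of $\widehat{B_\bullet}$ under this functor as well. This completes the proof of Theorem A. ∎

## References

[An] B. Antieau, *Filtrations and cohomology III: cohomology of $E_\infty$-rings*, arXiv:2512.15509.

[At] M. F. Atiyah, *Characters and cohomology of finite groups*, Publ. Math. IHÉS 9 (1961).

[BK] A. K. Bousfield and D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304 (1972).

[BMS] B. Bhatt, M. Morrow and P. Scholze, *Topological Hochschild homology and integral $p$-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).

[Bo] J. M. Boardman, *Conditionally convergent spectral sequences*, Contemp. Math. 239 (1999).

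[Gl] S. Glasman, *A spectrum-level Hodge filtration on topological Hochschild homology*, arXiv:1408.3065. Statements and numbering refer to the arXiv text.

[GS] M. Gerstenhaber and S. D. Schack, *A Hodge-type decomposition for commutative algebra cohomology*, J. Pure Appl. Algebra 48 (1987).

[HA] J. Lurie, *Higher Algebra* (2017).

[HM] A. Hedenlund and T. Moulinos, *The synthetic Hilbert additive group scheme*, arXiv:2411.17441.

[Kl] A. Klamt, *The complex of formal operations on the Hochschild chains of commutative algebras*, arXiv:1309.7882.

[Ku] N. J. Kuhn, *The McCord model for the tensor product of a space and a commutative ring spectrum*, Progr. Math. 215 (2004).

[Lo] J.-L. Loday, *Opérations sur l'homologie cyclique des algèbres commutatives*, Invent. Math. 96 (1989).

[Mi] V. Minasian, *André–Quillen spectral sequence for THH*, Topology Appl. 129 (2003).

[MNN] A. Mathew, N. Naumann and J. Noel, *On a nilpotence conjecture of J. P. May*, J. Topol. 8 (2015).

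[Pi] T. Pirashvili, *Hodge decomposition for higher order Hochschild homology*, Ann. Sci. École Norm. Sup. 33 (2000).

[tD] T. tom Dieck, *Transformation groups and representation theory*, Lecture Notes in Math. 766 (1979).

[To] B. Toën, *Le problème de la schématisation de Grothendieck revisité*, Épijournal Géom. Algébrique 4 (2020).
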